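\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Ph}{\mathcal{P}_h}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{A cutoff-free ceiling for B-modes in semiclassical collapse inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the metric is classical and cosmic structure originates in spontaneous collapses of the inflaton state, primordial gravity waves arise only at second order. The existing estimate of the tensor-to-scalar ratio, $r\sim10^{-7}\epsilon^2$, depends on one collapse rule and on an ultraviolet cutoff imposed by hand. We remove both restrictions. For continuous spontaneous localization with arbitrary collapse operators linear in the field, we obtain an exact representation of the tensor spectrum and bound it in terms of the energy fraction $\Omega$ deposited by the collapses. For scale-invariant collapse laws we compute the leading spectrum in closed form and show that the largest possible $r$ scales as $\epsilon^{3/4}\Omega^{5/4}\Ps^{-1/4}$, with an optimal constant and an explicit error. For laws with the standard scalar normalization and subdominant energy, quadratic inflation stays below the present B-mode limit. The extreme suppression found earlier is, however, not generic: with the same field equations, an explicit collapse model gives $r>10^{-3}$.
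\end{abstract}

\maketitle

The CMB fixes the amplitude of the primordial scalar spectrum, $\Ps\simeq2.1\times10^{-9}$ \cite{Planck}, but gives only an upper limit on the tensor-to-scalar ratio, $r<0.036$ \cite{BK}. In the standard treatment $r=16\epsilon$, with $\epsilon$ the slow-roll parameter, so this limit excludes the simplest inflaton potentials. Planned experiments aim at $r\sim10^{-3}$ \cite{LiteBIRD}, and it has been argued that a detection would show that gravity is quantized \cite{KW}. Both inferences call for an answer to the same question: how large can $r$ be if the metric is classical?

In that case tensor modes have no first-order source \cite{ADM,MRW}. Le\'on, Majhi, Okon and Sudarsky \cite{LMOS,LMOS2}, building on \cite{PSS,CPS,LKL}, computed the second-order signal when the inflaton undergoes continuous spontaneous localization (CSL). They found
\begin{equation}
\Ph(q)\simeq10^{-3}\epsilon^2\,\Ps^2\,\frac{T^2p_{UV}^5}{q^3},
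\label{old}
\end{equation}
where $-T$ is the conformal time at which inflation starts and $p_{UV}$ cuts off a divergent integral over inflaton modes. Taking for $p_{UV}$ the Silk damping scale, they obtained $r\simeq10^{-7}\epsilon^2$ and regarded the suppression as robust.

The cutoff is the weak point of this estimate. The modes being integrated over produce the wave during inflation. On CMB scales that wave is frozen before any plasma exists, so photon diffusion cannot remove their contribution. The divergence has a physical origin: the collapse rule excites all wavenumbers alike and therefore injects an infinite energy density. The purpose of this letter is to replace the cutoff by that energy density, and to do so for a general linear collapse dynamics. The outcome is the bound (\ref{bound}), the closed-form spectrum (\ref{law}), and the lower bound (\ref{sharp}), which shows that the ceiling is reached.

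Several ingredients come from work on sourced gravity waves in ordinary inflation. Mirbabayi \emph{et al.} \cite{MSSZ} and Inomata \cite{Inomata} limited such waves through the energy of their source. Fumagalli \emph{et al.} \cite{Fumagalli} studied their enhancement by modes excited inside the Hubble radius. Scale invariance of the induced spectrum is explained in general terms in \cite{Teuscher}, and its decrease, at fixed energy, with the cube of the source wavenumber appears in \cite{Thumb}. The energy cost of exciting modes at a fixed physical scale is familiar from the trans-Planckian problem \cite{Tanaka,Starobinsky}. What we add is the exact treatment of the collapse-generated source and the solution of the resulting extremal problem.

We use the field equations and approximations of \cite{LMOS}. The background is de Sitter space, $a=-1/H\eta$, and the inflaton perturbation $\delta\hat\phi$ is a massless quantum field, initially in the Bunch-Davies vacuum. We write $\varphi=\langle\delta\hat\phi\rangle$ and denote by $\E$ the average over realizations of the collapse noise. With $g_{ij}=a^2(\delta_{ij}+h_{ij})$, the transverse traceless part of the semiclassical Einstein equation is
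\begin{equation}
h_{ij}''-\frac2\eta h_{ij}'-\nabla^2h_{ij}=16\pi G\,(\partial_i\varphi\,\partial_j\varphi)^{\rm tr\text{-}tr},
\label{gw}
\end{equation}
with $h_{ij}=0$ initially. Terms suppressed by $\epsilon$, or by the fraction of energy in the perturbations, are dropped. Spectra are evaluated at $\eta\to0$, with $\E[h_{ij}h_{ij}]=\int\Ph\,d\ln q$. The scalar spectrum is the linear one, $\Ps=4\pi G\,\mathcal P_\varphi/\epsilon$, where $\epsilon=4\pi G(d\phi_0/dt)^2/H^2$ and $\phi_0$ is the background field. All our statements refer to these equations. We abbreviate $\alpha=GH^2/\pi$.

Each standing-wave mode of wavenumber $p$ is an oscillator with annihilation operator $\hat b=(\hat\xi_1+i\hat\xi_2)/\sqrt2$ and mode function
\begin{equation}
\frac{H\,w(\kappa)}{\sqrt{2p^3}},\qquad w(\kappa)=(1-i\kappa)e^{i\kappa},\qquad\kappa=-p\eta .
\end{equation}
Here $\kappa$ is the physical wavenumber in Hubble units. In the interaction picture the CSL equation \cite{Pearle,GPR} is
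\begin{equation}
d|\psi\rangle=\sum_n\Big[(\hat L_n-\langle\hat L_n\rangle)dW_n-\tfrac12(\hat L_n-\langle\hat L_n\rangle)^2d\eta\Big]|\psi\rangle,
\end{equation}
with independent Wiener processes $W_n$ for each mode. We allow any operators $\hat L_n=\ell_n\cdot\hat\xi$, where the real vectors $\ell_n$ depend on $p$ and $\eta$. This includes collapse of the field, of its momentum, or of both, at any rate. Set $\Gamma_p=\sum_n\ell_n\ell_n^{T}$. The state remains Gaussian, and its mean and covariance matrix $V$ obey the usual filtering equations \cite{WM},
\begin{equation}
d\langle\hat\xi\rangle=2V\sum_n\ell_n\,dW_n,\quad V'=J\Gamma_pJ^T-4V\Gamma_pV,
\label{filter}
\end{equation}
where $J$ is the symplectic matrix and initially $V=\frac12\mathbf 1$. Since $V$ is deterministic and isotropic, the connected part of $\langle\partial_i\delta\hat\phi\,\partial_j\delta\hat\phi\rangle$ has no transverse traceless component. This justifies the factorized source in Eq.~(\ref{gw}).

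By Eq.~(\ref{filter}), $\langle\hat\xi\rangle$ is a Gaussian process with independent increments of covariance $4V\Gamma_pV\,d\eta$. We decompose this positive matrix as $\int_\theta e_\theta e_\theta^T\,d\mu_p(\eta,\theta)$, with $e_\theta=(\cos\theta,\sin\theta)$ and $\mu_p$ a positive measure. Thus $\varphi$ is a sum of independent kicks, each of which evolves freely after it occurs. Its unequal-time spectrum is
\begin{align}
F_p(\eta_1,\eta_2)=\frac{H^2}{p^3}\int_{\eta<\eta_1,\eta_2}\!\!\!d\mu_p\,
&\re[e^{i\theta}w(-p\eta_1)]\nn
\times&\re[e^{i\theta}w(-p\eta_2)].
\label{F}
\end{align}
Two functions summarize the collapse history:
\begin{align}
N_p(\eta)&=2\E|\langle\hat b\rangle|^2=\int^\eta d\mu_p,\nn
M_p(\eta)&=2\E\langle\hat b\rangle^2=\int^\eta e^{2i\theta}d\mu_p .
\end{align}
The values $N=1$, $M=0$ reproduce the standard scalar amplitude. In general, Eq.~(\ref{F}) gives $\Ps=(\alpha/\epsilon)[N_p(0)+\re M_p(0)]$.

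The quanta carried by $\varphi$ have energy density $\rho=a^{-4}\int\frac{d^3p}{(2\pi)^3}\,pN_p/2$. This is at most the energy of all the quanta that the collapses create, because $|\langle\hat b\rangle|^2\le\langle\hat b^\dagger\hat b\rangle$. Let $N_0=\sup_{p,\eta}N_p(\eta)$ and
\begin{equation}
\Omega=\sup_\eta\frac{8\pi G\rho}{3H^2}=\frac{2\alpha}3\sup_\eta\int_0^\infty\kappa^3N\,d\kappa,
\end{equation}
and assume that both are finite. We define $\beta$ and $s_*$ by
\begin{equation}
\alpha N_0=\beta\epsilon\Ps,\qquad s_*^4=\frac{6\Omega}{\alpha N_0}=\frac{6\Omega}{\beta\epsilon\Ps}.
\label{defs}
\end{equation}
So $\beta$ compares the largest excitation with the one measured by the scalar spectrum. The scale $s_*$ is not a cutoff: it is a moment of the collapse history, which may extend to arbitrarily large $\kappa$.

We call a collapse law \emph{scale invariant} if it acts from $\eta=-\infty$ with $\Gamma_p(\eta)=p\,\Gamma(-p\eta)$. This holds whenever the operators and their rates per unit proper time are specified by physical wavenumbers and $H$ alone. In terms of $s=-p\eta$, all the $\mu_p$ are then a single measure $d\mu(s,\theta)$ of mass $N_0$. The functions $N$ and $M$ depend only on $\kappa$, and $\beta=1$ if $M\equiv0$.

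For a scale-invariant law $N_p(\eta)$ is nonincreasing in $p$, because it is nondecreasing in $\eta$. For other laws we assume this property. (If it fails, as it may for the model of \cite{LMOS} with a cutoff, the general bound below holds with $N_0$ and $\Omega$ computed from any nonincreasing majorant.) At each time $N/N_0$ is then the tail, as a function of $\kappa$, of a probability distribution for a variable $s\geq0$. Denoting averages in this distribution by a bar, $\overline{s^4}\le s_*^4$. With $s'$ an independent copy of $s$, Jensen's inequality gives
\begin{align}
\int\kappa^2N\,d\kappa&=\tfrac13N_0\overline{s^3}\le\tfrac13N_0s_*^3,\nn
\int\kappa^4N^2d\kappa&=\tfrac15N_0^2\,\overline{\min(s,s')^5}\nn
&\le\tfrac15N_0^2\big(\overline{s^{5/2}}\big)^2\le\tfrac15N_0^2s_*^5 .
\label{mom}
\end{align}

We now compute the tensor spectrum. The late-time Green function of Eq.~(\ref{gw}) is $j_1(-q\eta)/q$, with $j_n$ the spherical Bessel functions. The transverse traceless part of $p_ip_j$ has squared norm $p_\perp^4/2$, where $p_\perp$ is the component of $\vec p$ orthogonal to $\vec q$. Wick's theorem then yields
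\begin{align}
\Ph=128G^2q&\int\!\frac{d^3p}{(2\pi)^3}\,p_\perp^4\int\! d\eta_1d\eta_2\,j_1(-q\eta_1)j_1(-q\eta_2)\nn
&\times F_p(\eta_1,\eta_2)F_{|\vec q-\vec p|}(\eta_1,\eta_2).
\label{wick}
\end{align}
Put $u=p/q$, $v=|\vec q-\vec p|/q$, $k=u-v\in[-1,1]$ and $\sigma=u+v\geq1$. Then $d^3p=2\pi q^3uv\,du\,dv$ and
\begin{equation}
\Pi\equiv\frac{p_\perp^2}{q^2}=\frac{(1-k^2)(\sigma^2-1)}4\le(1-k^2)\,uv .
\label{Pi}
\end{equation}
When Eq.~(\ref{F}) is inserted in Eq.~(\ref{wick}), each pair of kicks $(\eta,\theta)$, $(\eta',\theta')$ contributes the square of one time integral. That integral starts at the later kick, $X=-q\max(\eta,\eta')$, and equals
\begin{equation*}
\int_0^Xj_1(x)\re[e^{i\theta}w(ux)]\re[e^{i\theta'}w(vx)]\,dx .
\end{equation*}
Define $f(x)=x^2j_1(x)=\sin x-x\cos x$ and
\begin{equation}
A_\nu=\int_0^X\!fe^{i\nu x}dx,\quad B_\nu=\int_0^X\!j_1\,(1-i\nu x)e^{i\nu x}dx .
\end{equation}
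Multiplying out the mode functions, we obtain the exact representation
\begin{equation}
\Ph(q)=8\alpha^2\|D+R\|^2,
\label{exact}
\end{equation}
where $\|\cdot\|^2=\int du\,dv\int d\mu_{qu}\,d\mu_{qv}\,|\cdot|^2$ and
\begin{align}
D&=\Pi\,\re\big[e^{i(\theta-\theta')}A_k\big],\\
R&=\frac{\Pi}{uv}\re\big[e^{i(\theta-\theta')}B_k+e^{i(\theta+\theta')}(B_\sigma-uvA_\sigma)\big].\nonumber
\end{align}
The term $D$ describes two short modes beating at a frequency below $q$, and it dominates when $s_*\gg1$. In Appendix A we prove that
\begin{equation}
8\|R\|^2\le410\,N_0^2s_*^3,\qquad8\|D\|^2\le\tfrac{64}{27}N_0^2s_*^5 .
\label{general}
\end{equation}

For scale-invariant laws we can determine $\|D\|$ much more precisely. Here $X=\min(s/u,s'/v)$, so $\Ph$ does not depend on $q$. At fixed $k$, $s$ and $s'$, the quantity $X$ is strictly decreasing in $u$, and we use it as the integration variable. The Jacobian is $|du/dX|=s_b/X^2$, where $s_b$ is $s$ if $X=s/u$ and $s'$ otherwise.

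Let $m=\min(s,s')$. If $s_b=s>s'$, then $uX=s$ and $vX\le s'$, so $s-s'\le kX\le X$. The case $s_b=s'>s$ is symmetric. Hence $s_b\le m+X$ always. Since also $uv\le ss'/X^2$, Eq.~(\ref{Pi}) gives
\begin{equation}
\mathcal K\equiv\Pi^2\Big|\frac{du}{dX}\Big|\le(1-k^2)^2\,\frac{s^2s'^2(m+X)}{X^6}.
\label{K}
\end{equation}
With $\Delta=\theta-\theta'$, and using $A_{-k}=A_k^*$, the integral over $k$ becomes
\begin{equation}
2\int_{-1}^1\!dk\,(1-k^2)^2\big[\re(e^{i\Delta}A_k)\big]^2=Q+\tilde Q\cos2\Delta,
\label{Qdef}
\end{equation}
where $Q=\int(1-k^2)^2|A_k|^2dk$ and $\tilde Q=\int(1-k^2)^2A_k^2\,dk$, so that $|\tilde Q|\le Q$. Appendix B evaluates the integrals over $0<X<\infty$:
\begin{equation}
\int\!\frac{Q\,dX}{X^6}=\frac{4\pi}{225},\quad\int\!\frac{\tilde Q\,dX}{X^6}=\frac\pi{180},\quad\int\!\frac{Q\,dX}{X^5}=\frac16 .
\label{ints}
\end{equation}
If $M\equiv0$, the $\cos2\Delta$ terms integrate to zero, and we set $\chi=0$. Otherwise we use $\cos2\Delta\le1$ and set $\chi=1$. As in Eq.~(\ref{mom}), $\overline{s^2s'^2m}\le s_*^5$ and $\overline{s^2s'^2}\le s_*^4$. Therefore
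\begin{equation}
8\|D\|^2\le N_0^2\Big[c_\chi s_*^5+\tfrac23(1+\chi)s_*^4\Big],
\label{Dup}
\end{equation}
with $c_0=16\pi/225$ and $c_1=7\pi/75$.

It remains to apply the triangle inequality to Eq.~(\ref{exact}). In each of the three cases below, the corrections to $\sqrt{\Ph}$ from Eqs.~(\ref{general}) and (\ref{Dup}) are less than $45/s_*$ times the leading term. Using Eq.~(\ref{defs}), we arrive at our main result: for every $q$ and every $s_*$,
\begin{align}
r&\le c\,\beta^2\epsilon^2\,\Ps\,s_*^5\Big(1+\frac{50}{s_*}\Big)^2\nn
&=6^{5/4}c\,\frac{(\beta\epsilon)^{3/4}\,\Omega^{5/4}}{\Ps^{1/4}}\Big(1+\frac{50}{s_*}\Big)^2,
\label{bound}
\end{align}
where
\begin{equation}
c=\begin{cases}
64/27&\text{in general},\\
7\pi/75&\text{for scale-invariant laws},\\
16\pi/225&\text{if moreover }M\equiv0 .
\end{cases}
\label{cases}
\end{equation}
The bound contains no cutoff and no reference to the duration of inflation.

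The same argument gives the spectrum itself when the collapses take place well inside the Hubble radius. Take any scale-invariant law and rescale $s\to\Lambda s$ in $\mu$. At fixed $k$ and $X$, the quantities $uX$, $vX$ and $s_b$, divided by $\Lambda$, all tend to $m$ as $\Lambda\to\infty$. Hence $\Lambda^{-5}\mathcal K\to(1-k^2)^2m^5X^{-6}$. Equations~(\ref{K})--(\ref{ints}) supply an integrable majorant, and $\|R\|^2=O(\Lambda^3)$. Dominated convergence, together with $m^5=5\int_0^m\kappa^4d\kappa$, gives
\begin{equation}
\Ph=\frac{G^2H^4}{45\pi}\int_0^\infty\!\kappa^4\big(16N^2+5|M|^2\big)d\kappa\;[1+o(1)].
\label{law}
\end{equation}
This flat spectrum replaces Eq.~(\ref{old}) for scale-invariant laws. The collapse operators and rates enter only through $N$ and $M$.

Next we show that the last two constants in Eq.~(\ref{cases}) are optimal. Equation~(\ref{filter}) can be solved for two simple collapse laws.

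In the first, both quadratures collapse at the same rate, $\Gamma_p=\gamma\mathbf 1$. Then $V=\frac12\mathbf 1$ at all times, so the state stays coherent, with $N=2\int\gamma\,d\eta$ and $M=0$. In the second, a single quadrature collapses, $\Gamma_p=\gamma\,e_\theta e_\theta^T$ with fixed $\theta$. Its variance is $1/(2+4g)$, where $g=\int\gamma\,d\eta$. This gives $N=g/(1+2g)$ and $M=e^{2i\theta}N$, so that $\beta=1/(2\cos^2\theta)$ can take any value allowed for a scale-invariant law.

In both laws let $\gamma$ be concentrated at one value $\kappa=s$, so that $s_*=s$. Such a collapse time, $\eta\propto1/p$, is the one used in \cite{PSS,LKL}. Now $X=2s/(\sigma+|k|)$, and wherever $\sigma\geq1$,
\begin{align}
\mathcal K&=(1-k^2)^2\frac{s^5}{X^6}\Big[1-\frac{(1+|k|)X}{2s}\Big]^2\Big[1+\frac{(1-|k|)X}{2s}\Big]^2\nn
&\geq(1-k^2)^2\frac{s^5}{X^6}\Big(1-\frac{2X}s\Big).
\end{align}
The region $\sigma\geq1$ contains $X\le s$, and the last expression is negative for $X>s$, so we may integrate it over all $X$. This gives $8\|D\|^2\geq N_0^2[c_\chi s^5-\frac43(1+\chi)s^4]$, with $\chi=0$ for the first law and $\chi=1$ for the second. Since $4(1+\chi)/3c_\chi+(410/c_\chi)^{1/2}<50$ in both cases, the triangle inequality yields
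\begin{equation}
r\geq c_\chi\,\beta^2\epsilon^2\,\Ps\,s^5\Big(1-\frac{50}s\Big)^2\qquad(s\geq50).
\label{sharp}
\end{equation}
Comparison with Eq.~(\ref{bound}) shows that neither the exponents nor the constants $c_0$, $c_1$ can be improved at large $s_*$. At given $\epsilon$, $\beta$, $\Ps$ and $\Omega$, sudden collapse at one physical wavelength is asymptotically the most efficient scale-invariant source. We do not claim that $64/27$ is optimal.

To put in numbers, note that the excitations contribute $4\rho/3$ to the sum of energy density and pressure, while the rolling background contributes $\epsilon H^2/4\pi G$. The former is the smaller one when $\Omega\le\epsilon/2$. For $\beta=1$ this means $s_*\le(3/\Ps)^{1/4}\simeq194$. The right side of Eq.~(\ref{bound}) increases with $s_*$, so every such scale-invariant law satisfies
\begin{equation}
r\le271\,\epsilon^2 .
\end{equation}
For a quadratic potential, 60 e-folds before the end of inflation, $\epsilon\simeq1/120$. Thus $r<0.019$, below the observed limit, whereas the standard value is $0.13$.

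For the same potential, consider the first of our two laws with $s=150$ and $N_0=1$. It has the standard scalar amplitude, an energy fraction $\Omega\simeq0.18\,\epsilon\simeq1.5\times10^{-3}$, and a collapse scale $150H$ that is less than $10^{-2}$ of the reduced Planck mass. Equation~(\ref{law}) gives $r\simeq2.5\times10^{-3}$, and Eqs.~(\ref{bound}) and (\ref{sharp}) guarantee
\begin{equation}
1.0\times10^{-3}<r<4.5\times10^{-3}.
\end{equation}
This is more than eight orders of magnitude above $10^{-7}\epsilon^2$. The factor $\epsilon^2\Ps^2$ identified in \cite{LMOS} is indeed present in $\Ph$, but its coefficient can exceed $10^{10}$ before the background is disturbed.

We should be clear about what has not been shown. Collapse operators nonlinear in the field are not covered, and we have left out the waves induced after inflation \cite{ACW}. More importantly, the scalar spectrum has been evaluated at linear order, as in \cite{LMOS}. Collapses violate the conservation of $\langle\hat T_{\mu\nu}\rangle$, so the second-order scalar perturbation depends on how the semiclassical equations are completed, and we have not computed it. If a completion takes the injected energy from the rolling inflaton, the argument of \cite{MSSZ} indicates an extra scalar power of order $\Ph/\epsilon^2$. That would restrict $r$ to be of order $\epsilon^2$ and exclude our numerical example. The upper bound would still hold, provided the linear scalar power does not exceed the observed one, because the bound on $\Ph$ grows with $\beta\Ps$ at fixed $\Omega$.

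We conclude that the compatibility of the simplest inflationary models with the absence of B-modes, proposed in \cite{LMOS} on the basis of one regulated model, follows for a broad class of collapse laws from a limit on their energy. On the other hand, the semiclassical equations used there do not imply that the signal is unobservable. Within those equations it is set by the physical scale at which collapse occurs, and it can reach the sensitivity of planned experiments. A detection near $r\sim10^{-3}$ would rule out a classical metric only in combination with further information on the collapse dynamics.

\subsection*{Appendix A: Estimates for a general collapse law}

Here we prove Eq.~(\ref{general}). Since $f''+f=2\sin x$ and $f'=x\sin x$, two integrations by parts give
\begin{align}
(1-\nu^2)A_\nu&=2Y_\nu-\big[X\sin X-i\nu f(X)\big]e^{i\nu X},\label{Aid}\\
Y_\nu&\equiv\int_0^X\sin x\,e^{i\nu x}dx.\nonumber
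\end{align}
We have $2|Y_\nu|\le\min(X^2,2X)$. Also $(X^2\sin^2X+f^2)^{1/2}\le\min(2X^2,2X)$. The first alternative follows from $|f|\le X^2/2$, and the second from $(X\sin X,f)=X(\sin X,-\cos X)+(0,\sin X)$. Hence
\begin{equation}
|(1-\nu^2)A_\nu|\le\max(1,|\nu|)\min(3X^2,4X).
\label{Abd}
\end{equation}
Next, use $|j_1|\le x/3$ for $x\le2$ and $|j_1|\le\sqrt{1+x^2}/x^2$ for $x\geq2$. These give $|j_1|\sqrt{1+x^2}\le\min(3x/4,3/2)$. For $\nu=k$ or $\sigma$ we therefore have $|B_\nu|\le\sigma\min(3X^2/8,3X/2)$. Combining these bounds with Eq.~(\ref{Pi}),
\begin{equation}
|R|\le(1-k^2)\,\sigma\,\varrho(X),\quad\varrho=\min\big(\tfrac32X^2,4X\big).
\end{equation}

For any increasing function $\Phi$ with $\Phi(0)=0$, Fubini's theorem gives
\begin{equation}
\int d\mu_{qu}d\mu_{qv}\,\Phi(X)^2=\int_0^\infty N_{qu}N_{qv}\,d\Phi^2(X),
\label{layer}
\end{equation}
where the $N$'s on the right are evaluated at $\eta=-X/q$. Because $\max(u,v)\geq\sigma/2$, monotonicity implies $N_{qu}N_{qv}\le N_0N_{q\sigma/2}$. By Eq.~(\ref{mom}), $\int\sigma^2N_{q\sigma/2}\,d\sigma\le8N_0s_*^3/3X^3$. Finally $du\,dv=\frac12dk\,d\sigma$, $\int(1-k^2)^2dk=\frac{16}{15}$ and $\int X^{-3}d\varrho^2=36$. Thus
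\begin{equation}
8\|R\|^2\le8\cdot\tfrac8{15}\cdot\tfrac83\cdot36\,N_0^2s_*^3=409.6\,N_0^2s_*^3 .
\end{equation}

For the other term, $|f|\le x^3/3$ and Eq.~(\ref{Abd}) imply $|D|\le uv\,\Phi_k(X)$, where $\Phi_k=\min[(1-k^2)X^4/12,\,4X]$. We apply Eq.~(\ref{layer}) and
\begin{equation*}
2u^2v^2N_{qu}N_{qv}\le u^4N_{qu}^2+v^4N_{qv}^2 .
\end{equation*}
At fixed $k$, Eq.~(\ref{mom}) bounds the integral over $u$ of each term on the right by $N_0^2s_*^5/5X^5$. Since $\int X^{-5}d\Phi_k^2=\frac{10}9(1-k^2)$, we obtain $\|D\|^2\le\frac8{27}N_0^2s_*^5$, as claimed.

\subsection*{Appendix B: Evaluation of the time integrals}

Here we prove Eq.~(\ref{ints}). Differentiating the definitions gives $Q'=2fg_-$ and $\tilde Q'=2fg_+$, where
\begin{equation*}
g_\pm=\int_{-1}^1(1-k^2)^2e^{\pm ikX}A_k\,dk .
\end{equation*}
Insert Eq.~(\ref{Aid}) and $(1-k^2)Y_k=1-(\cos X-ik\sin X)e^{ikX}$. The integrals over $k$ are then elementary:
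\begin{align}
g_-&=\frac{4f}X-\frac43X\sin X=\frac43X^2j_2(X),\\
g_+&=\frac{4\sin^3X}X-6\sin X\,j_1(2X)-\frac{2f}Xj_2(2X).\nonumber
\end{align}
By Eq.~(\ref{Abd}), $Q$ and $\tilde Q$ are $O(X^2)$ at infinity, and they are $O(X^8)$ at the origin. We can therefore integrate by parts in Eq.~(\ref{ints}) without boundary terms.

For $Q$, we use $Q'=\frac83X^4j_1j_2$ and $j_2=j_1/X-j_1'$, together with the standard integrals $\int_0^\infty j_1^2dX/X^2=\pi/15$ and $\int_0^\infty j_1^2dX/X=1/4$. This gives
\begin{align}
\int\frac{Q\,dX}{X^6}&=\frac8{15}\int\frac{j_1j_2}X\,dX=\frac8{15}\cdot\frac\pi{30}=\frac{4\pi}{225},\nn
\int\frac{Q\,dX}{X^5}&=\frac23\int j_1j_2\,dX=\frac16 .
\end{align}

For $\tilde Q$, expanding the product $2fg_+$ gives
\begin{align}
\tilde Q'={}&\frac2X+\Big(\frac1{2X}+\frac3{2X^3}\Big)\cos2X\nn
&-\Big(1+\frac5{4X^2}+\frac3{4X^4}\Big)\sin2X\nn
&+\Big(\frac1{2X}-\frac3{2X^3}\Big)\cos4X\nn
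&+\Big(\frac3{8X^4}-\frac{13}{8X^2}\Big)\sin4X .
\end{align}
The function $\tilde Q'/X^5$ is even and entire. We may thus integrate it along the real line indented at the origin and treat each exponential by residues. A term $X^{-n}\cos\nu X$ ($n$ even) or $X^{-n}\sin\nu X$ ($n$ odd) contributes $\frac\pi2(-1)^{\lfloor n/2\rfloor}\nu^{n-1}/(n-1)!$ to the integral over the half line. The non-oscillating term contributes nothing. In the order written above, the four oscillating terms give
\begin{equation}
\int_0^\infty\frac{\tilde Q'dX}{X^5}=\frac\pi2\Big(-\frac2{21}-\frac{353}{630}-\frac{64}7+\frac{3104}{315}\Big)=\frac\pi{36}.
\end{equation}
Dividing by five yields $\int\tilde Q\,dX/X^6=\pi/180$.

\end{document}
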